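\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\osp{{\mathfrak{osp}}}

\begin{document}

\title[A short proof of the generalized Bannai-Ito relations]
{$\osp(1,2)$ and a short proof of the generalized Bannai-Ito relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the generalized Bannai-Ito relations that Genest, Lapointe and Vinet derived from $\osp(1,2)$ and three commuting involutions. Both relations are obtained by projecting a single identity, which itself follows from the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

Write $[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$. The Bannai-Ito algebra is defined by three generators $K_{ij}=K_{ji}$ and the relations
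\begin{equation}\label{eq:BI}
\{K_{ij},K_{jk}\}=K_{ik}+\omega_{ik},\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
in which the $\omega_{ik}=\omega_{ki}$ are central. It originates in the study of the Bannai-Ito polynomials \cite{TVZ} and is realized by the intermediate Casimir elements of $\osp(1,2)^{\otimes 3}$ \cite{GVZ}. Its higher rank versions were introduced in \cite{DGV} and related to longer tensor products in \cite{DGVV,CVZ}.

Genest, Lapointe and Vinet \cite{GLV} discovered that the tensor product can be dispensed with. Starting from $\osp(1,2)$ and suitable commuting involutions $P_1,P_2,P_3$, they attach to each $S\subseteq\{1,2,3\}$ an element $C_S$ that commutes with $\osp(1,2)$. Their main theorem \cite[Theorem~3.8]{GLV} gives two relations between these elements, one of which extends \eqref{eq:BI}. To prove it they expand the products $C_SC_T$, which are quartic in the odd generators, and match the terms ordering by ordering; the calculation is outlined in their appendix. We know of no other proof at this level of generality.

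Analogous relations hold for the symmetries of Dirac-Dunkl operators \cite{DOV}. The work closest to ours is that of Oste \cite{Oste}, who obtains these symmetries by projecting Clifford monomials onto the centralizer of $\osp(1,2)$, and uses the projector to study their relations in the tensor product of a rational Cherednik algebra with a Clifford algebra (see \cite[Section~3.1]{CDO} for a list). The projector, and the idea of passing relations through it, are taken from that work.

Our observation is that only one identity has to be projected, and that this identity requires almost no calculation: it expresses the fact that three commuting derivations annihilate a product of two factors when any two of them annihilate each factor. The resulting proof of the theorem of \cite{GLV} takes about a page and starts from the defining relations. No quartic expression is expanded, no realization is chosen, and one of the original hypotheses turns out to be unnecessary.

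The paper is arranged as follows. The hypotheses are listed in Section~\ref{sec2}, and the whole proof is in Section~\ref{sec3}. Section~\ref{sec4}, on which the proof does not depend, draws further relations from the same identity and passes to any number of involutions. A few comments close the paper.

\section{$\osp(1,2)$ with commuting involutions}\label{sec2}

We work in an arbitrary unital associative algebra over $\mathbb C$ containing elements $A_0,A_+,A_-$ that obey the $\osp(1,2)$ relations
\begin{equation}\label{eq:osp}
[A_0,A_\pm]=\pm A_\pm,\qquad \{A_+,A_-\}=2A_0,
\end{equation}
and elements $P_1,\dots,P_n$ such that
\begin{gather}
P_i^2=1,\qquad [P_i,P_j]=0, \label{eq:inv}\\
[P_i,A_0]=[P_i,A_\pm^2]=0, \label{eq:even}\\
\bigl[P_i,[P_j,A_\pm]\bigr]=0,\qquad i\neq j. \label{eq:add}
\end{gather}
These are the hypotheses of \cite[Section~2]{GLV}, except that $P=P_1\cdots P_n$ is there also required to be the grade involution, that is, to anticommute with $A_\pm$. We do not assume this.

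Define a linear map $\Pi$ of the algebra to itself by
\begin{equation}\label{eq:Pi}
\Pi(X)=\frac14\bigl\{A_-,[A_+,X]\bigr\}-\frac12X .
\end{equation}
For $S\subseteq[n]=\{1,\dots,n\}$, put
\begin{equation}\label{eq:C}
P_S=\prod_{i\in S}P_i,\qquad C_S=\Pi(P_S).
\end{equation}
The $C_S$ are the elements considered in \cite{GLV}, and we abbreviate $C_{\{i,j\}}$ to $C_{ij}$, and so on. The empty set is allowed, with $P_\emptyset=1$ and $C_\emptyset=-\frac12$.

\section{Centralizing elements and their relations}\label{sec3}

The first lemma says that $\Pi$ turns the mixed product $C_SP_T$ into $C_SC_T$. It is not new: see \cite[Proposition~3.1]{GLV} and \cite[Proposition~2.1 and Lemma~2.4]{Oste}, where the projector acts on even elements as $-2\Pi$. We include its proof.

\begin{lemma}\label{lem:proj}
For all $S,T\subseteq[n]$, one has $[A_\pm,C_S]=0$ and
\begin{equation}\label{eq:rule}
\Pi(C_SP_T)=C_SC_T .
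\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:even}, $P_S$ commutes with $A_0$ and $A_\pm^2$. Thus
\[
\bigl\{A_-,[A_+,P_S]\bigr\}+\bigl\{A_+,[A_-,P_S]\bigr\}=\bigl[\{A_+,A_-\},P_S\bigr]=0,
\]
so that $4C_S=\mp\{A_\pm,[A_\mp,P_S]\}-2P_S$ for either choice of sign. The identity $[X,\{X,Y\}]=[X^2,Y]$ gives first $[A_\pm^2,A_\mp]=[A_\pm,2A_0]=\mp2A_\pm$, and then
\[
\begin{split}
4[A_\pm,C_S]&=\mp\bigl[A_\pm^2,[A_\mp,P_S]\bigr]-2[A_\pm,P_S]\\
&=\mp\bigl[[A_\pm^2,A_\mp],P_S\bigr]-2[A_\pm,P_S]=0 .
\end{split}
\]
Since $C_S$ commutes with $A_\pm$, it factors out of \eqref{eq:Pi}: $\Pi(C_SP_T)=C_S\Pi(P_T)$.
\end{proof}

For the rest of this section $n=3$, and $S^c$ is the complement of $S$ in $[3]$.

\begin{lemma}\label{lem:key}
One has
\begin{equation}\label{eq:key}
\sum_{S\subseteq[3]}(-1)^{|S|}\,C_SP_{S^c}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The maps $\delta_i(X)=XP_i-P_iX$ are commuting derivations, and their product $\delta=\delta_1\delta_2\delta_3$ is given by
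\[
\delta(X)=\sum_{S\subseteq[3]}(-1)^{|S|}\,P_SXP_{S^c}.
\]
As $4C_S=(A_-A_+-2)P_S-A_-P_SA_++A_+P_SA_--P_SA_+A_-$, four times the sum in \eqref{eq:key} equals
\[
(A_-A_+-2)\,\delta(1)-A_-\,\delta(A_+)+A_+\,\delta(A_-)-\delta(A_+A_-).
\]
Now $\delta(1)=0$, and \eqref{eq:add} says that $\delta_i\delta_j(A_\pm)=0$ for $i\ne j$, whence $\delta(A_\pm)=0$. Finally $\delta(A_+A_-)=0$, because in each term of its Leibniz expansion two of the three derivations fall on the same factor.
\end{proof}

The theorem of Genest, Lapointe and Vinet now follows by applying $\Pi$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:osp}--\eqref{eq:add} with $n=3$. If $\{i,j,k\}=\{1,2,3\}$, then
\begin{equation}\label{eq:rel1}
\{C_{ij},C_{jk}\}=C_{ik}+\{C_j,C_{ijk}\}+\{C_i,C_k\}
\end{equation}
and
\begin{equation}\label{eq:rel2}
[C_{ij},C_k]+[C_{jk},C_i]+[C_{ik},C_j]=0 .
\end{equation}
\end{theorem}

\begin{proof}
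Written out, \eqref{eq:key} reads
\begin{equation}\label{eq:keyout}
C_{ijk}=C_{ij}P_k+C_{jk}P_i+C_{ik}P_j-C_kP_iP_j-C_iP_jP_k-C_jP_iP_k-\tfrac12P_iP_jP_k .
\end{equation}
By \eqref{eq:rule}, $\Pi$ sends $C_SP_T$ to $C_SC_T$, and in particular $C_S$ to $-\frac12C_S$. Applying it to \eqref{eq:keyout} gives
\[
-\tfrac12C_{ijk}=C_{ij}C_k+C_{jk}C_i+C_{ik}C_j-C_kC_{ij}-C_iC_{jk}-C_jC_{ik}-\tfrac12C_{ijk},
\]
which is \eqref{eq:rel2}. Multiplying \eqref{eq:keyout} on the right by $P_j$ before applying $\Pi$ gives
\[
C_{ijk}C_j=C_{ij}C_{jk}+C_{jk}C_{ij}-\tfrac12C_{ik}-C_kC_i-C_iC_k-C_jC_{ijk}-\tfrac12C_{ik},
\]
which is \eqref{eq:rel1}.
\end{proof}

\begin{remark}
Formula \eqref{eq:keyout} appears in \cite[Proposition~3.7]{GLV} as an expression for the Casimir element. It is obtained there by a different calculation, which relies on the grade involution, and it is not used in the proof of the theorem.
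\end{remark}

\section{Further relations and higher rank}\label{sec4}

One may multiply \eqref{eq:key} by any product of the involutions before projecting. Let $\triangle$ denote the symmetric difference of sets.

\begin{proposition}\label{prop:all}
For $n=3$ and every $U\subseteq[3]$,
\begin{equation}\label{eq:all}
\sum_{S\subseteq[3]}(-1)^{|S|}\,C_S\,C_{S\triangle U}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:key} on the right by $P_{U^c}$, note that $P_{S^c}P_{U^c}=P_{S\triangle U}$, and apply \eqref{eq:rule}.
\end{proof}

The cases $U=\{i,k\}$ and $U=[3]$ are \eqref{eq:rel1} and \eqref{eq:rel2}. The cases $U=\{j\}$ and $U=\emptyset$ are
\begin{gather}
[C_i,C_{ij}]+[C_k,C_{jk}]=[C_{ik},C_{ijk}], \label{eq:rel3}\\
C_{123}^2=C_{12}^2+C_{13}^2+C_{23}^2-C_1^2-C_2^2-C_3^2+\tfrac14 . \label{eq:rel4}
\end{gather}
Both have Clifford counterparts in \cite[Section~3.1]{CDO}, and \eqref{eq:rel4} specializes to the formula for the Casimir operator of the $B_3$ realization at the end of \cite[Section~5]{GLV}.

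To treat any number of involutions, we group them into three blocks, as is done for tensor factors in \cite{DGVV}.

\begin{corollary}
Assume \eqref{eq:osp}--\eqref{eq:add} with $n$ arbitrary. For all $S,T\subseteq[n]$,
\begin{equation}\label{eq:higher}
\{C_S,C_T\}=C_{S\triangle T}+\{C_{S\cap T},C_{S\cup T}\}+\{C_{S\setminus T},C_{T\setminus S}\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $I,J\subseteq[n]$ be disjoint. For $j\in J$, \eqref{eq:inv} and \eqref{eq:add} give
\[
\bigl[P_j,[P_I,A_\pm]\bigr]=\bigl[P_I,[P_j,A_\pm]\bigr]=0,
\]
and therefore $[P_J,[P_I,A_\pm]]=0$. Hence the three elements $P_{S\setminus T}$, $P_{S\cap T}$, $P_{T\setminus S}$ satisfy \eqref{eq:add}. They clearly satisfy \eqref{eq:inv} and \eqref{eq:even} as well, and \eqref{eq:rel1} for this triple is \eqref{eq:higher}.
\end{proof}

\section{Conclusion}

The proof separates the roles of the hypotheses. The $\osp(1,2)$ relations and the invariance \eqref{eq:even} of the even part yield the rule \eqref{eq:rule}, while condition \eqref{eq:add} yields the identity \eqref{eq:key}. The relations of the generalized Bannai-Ito algebra are what one gets by combining the two. We have not examined whether the relations \eqref{eq:all} generate all those that the $C_S$ must satisfy when $n=3$.

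\end{document}
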